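\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm*}{Theorem}
\newtheorem{cor*}[thm*]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\title[Global uniqueness from a boundary patch]{Global uniqueness for a fractional Calder\'on problem from a non-analytic boundary patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Calder\'on problem for $(\Delta+V)^\alpha$, $0<\alpha<1$, with sources and measurements on the boundary of a domain. These data were known to determine the Taylor series of $V$ at the boundary. We prove that data on an arbitrarily small smooth, nowhere analytic boundary patch determine $V$ on the whole manifold, provided the metric and $V$ are analytic near the patch. Elsewhere they need only be smooth. If the coefficients are known near the patch, the data also determine the manifold, its metric and the domain, and for a generic patch no analyticity is required. The proof rests on unique continuation from the boundary, which we derive from a free boundary regularity theorem.
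\end{abstract}

\maketitle

Calder\'on \cite{cal} asked whether the conductivity of a body can be recovered from voltages and currents on its surface. In its Schr\"odinger form, the question is whether the Dirichlet-to-Neumann operator of $\Delta+V$ determines $V$. The classical theory has two levels. Boundary determination, going back to \cite{kv}, recovers the Taylor series at the boundary and hence analytic coefficients. Global uniqueness, proved in \cite{su} for $n\geq3$, recovers smooth coefficients in the interior.

For fractional operators, global uniqueness is well understood when the data are given on open sets \cite{gsu,gu,fgku,fku}. In \cite{ghosh} the measurements are on the boundary but the sources are exterior, and \cite{jks} treats boundary data for a different operator, the spectral fractional Laplacian. Gimperlein and Goffeng \cite{gg} posed the problem for $(\Delta+V)^\alpha$ with both sources and measurements on the boundary. They proved boundary determination, and deduced uniqueness for potentials analytic near the closure of the domain. They also announce further work on boundary determination of the metric and on stability.\\

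This article proves global uniqueness for their problem, for non-analytic potentials and generic domains. The result goes beyond what is possible for $\alpha=1$, since the potential is also recovered outside the domain.\\

To state it, let $(M,g)$ be a connected, complete Riemannian manifold of dimension $n\geq2$, and let $\Delta\geq0$ be its Laplacian. We call a real $V\in C_c^\infty(M)$, and the operator $A=\Delta+V$, \emph{admissible} if $A\geq0$. Let $\Omega\subset M$ be a relatively compact smooth domain with nonempty boundary, and let $d$ be a smooth function, positive in $\Omega$, which equals the distance to $\partial\Omega$ near the boundary. For $0<\alpha<1$ and $f\in C^\infty(\partial\Omega)$ there is a unique $u\in d^{\alpha-1}C^\infty(\overline\Omega)$, extended by zero, with
\begin{equation}\label{bvp}
A^\alpha u=0\ \text{ in }\Omega,\qquad \gamma_0(d^{1-\alpha}u)=f .
\end{equation}
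The Dirichlet-to-Neumann operator of \cite{grubb18,gg} is $\Lambda_{\alpha,V}f=\alpha\gamma_1(d^{1-\alpha}u)$. For an open set $\Gamma\subset\partial\Omega$ we write $\Lambda^\Gamma_{\alpha,V}$ for the map $C_c^\infty(\Gamma)\ni f\mapsto(\Lambda_{\alpha,V}f)|_\Gamma$. If $g$ is analytic near $\Gamma$, we call $\Gamma$ \emph{nowhere analytic} when no nonempty open part of it is an analytic hypersurface.

\begin{thm*}\label{main}
Let $\Gamma\subset\partial\Omega$ be open, nonempty and nowhere analytic. Let $V_1,V_2$ be admissible, and assume that $g,V_1,V_2$ are analytic near $\Gamma$. If $\alpha_1,\alpha_2\in(0,1)$ and $\Lambda^\Gamma_{\alpha_1,V_1}=\Lambda^\Gamma_{\alpha_2,V_2}$, then $\alpha_1=\alpha_2$ and $V_1=V_2$ on all of $M$.
\end{thm*}

\begin{cor*}
If $\Omega\subset\R^n$ has a nowhere analytic boundary patch $\Gamma$, then $\Lambda^\Gamma_{\alpha,V}$ determines $\alpha$ and every admissible $V\in C_c^\infty(\R^n\setminus\overline\Gamma)$. In particular, it determines every admissible $V\in C_c^\infty(\Omega)$.
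\end{cor*}

An example of a nowhere analytic patch is the graph of $\sum_je^{-2^{j/2}}\cos(2^jx_1)$. Every smooth domain in $\R^n$ acquires such a patch after an arbitrarily $C^\infty$-small perturbation near one boundary point. Theorem \ref{main} follows from \cite{gg} and a statement in which the geometry is unknown as well.

\begin{thm*}\label{geom}
Fix $\alpha\in(0,1)$ and let $(M_i,g_i,V_i,\Omega_i)$, $i=1,2$, be as above. Suppose that $M_1$ and $M_2$ share a connected open set $O$ on which the metrics, the potentials and the domains agree, and that $\Gamma=O\cap\partial\Omega_i\neq\emptyset$. Assume one of the following:
\begin{enumerate}
\item[(a)] the metric and the potential are analytic on $O$, and $\Gamma$ is nowhere analytic;
\item[(b)] the metric and the potential are smooth, and $\Gamma$ is generic, in the sense that it is a graph whose defining function lies in the residual set of Proposition \ref{generic}.
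\end{enumerate}
If $\Lambda^\Gamma_{\alpha,V_1}=\Lambda^\Gamma_{\alpha,V_2}$, then there is an isometry $\Psi:M_1\to M_2$ with $\Psi|_O=\mathrm{id}$, $V_1=V_2\circ\Psi$ and $\Psi(\Omega_1)=\Omega_2$.
\end{thm*}

These results fall short of uniqueness for all smooth potentials in all smooth domains, which we can neither prove nor disprove. We obtain nothing new for analytic boundaries (see Remark \ref{ball}). Nor do we treat potentials whose difference is flat on $\Gamma$ but does not vanish near any point of $\Gamma$.

Our proof views $\Gamma$ as a free boundary for the difference of two solutions. This idea comes from the theory of non-scattering obstacles \cite{cv,ss}. Analyticity of the free boundary was proved by Koch, R\"uland and Shi at points of vanishing order $1+\alpha$, for the Euclidean fractional Laplacian \cite{krs2} and for variable coefficients with $\alpha=\frac12$ \cite{krs1}. We need variable coefficients, all $\alpha$ and all vanishing orders, but we know in advance that the boundary is smooth. This permits a different proof, which combines Angenent's parameter trick \cite{ang} with a Newton iteration in the style of \cite{moser}. The passage from interior data to the manifold adapts an argument of Feizmohammadi, Krupchyk and Uhlmann \cite{fku}.\\

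\noindent\emph{Notation:} As in \cite{grubb15}, $r^+$ is restriction to $\Omega$, $e^+$ is extension by zero, and $\E_\mu(\overline\Omega)=e^+d^\mu C^\infty(\overline\Omega)$. The boundary value and normal derivative are $\gamma_0$ and $\gamma_1$. We write $\T^n=\R^n/\mathbb Z^n$, $x=(x',x_n)$, and $\|\cdot\|_m$ for the $C^m$-norm. Functions are real-valued, except where we complexify in Steps 3 and 4.

\section{Set-up and outline}

Let $A$ be admissible and $\Cs(s)=\cos(s\sqrt A)$. The spectral theorem gives
\begin{equation}\label{cosine}
A^\alpha=c_\alpha\int_0^\infty\bigl(1-\Cs(s)\bigr)s^{-1-2\alpha}\,\rd s,\qquad c_\alpha>0 .
\end{equation}
On a closed manifold, $A^\alpha$ is a classical pseudodifferential operator of order $2\alpha$ with even symbol \cite{seeley,grubb18}. By \eqref{cosine} and finite propagation speed, the same holds on compact subsets of any $M$.

We use the following results of Grubb \cite[Sections 4--6]{grubb15}, recalled in \cite[Section 2]{grubb18}. There are Hilbert spaces $H^{\alpha(s)}(\overline\Omega)$, $s\geq\alpha$, of functions supported in $\overline\Omega$, whose intersection is $\E_\alpha(\overline\Omega)$. The trace $v\mapsto\partial_\nu^j(d^{-\alpha}v)|_{\partial\Omega}$ is continuous from $H^{\alpha(s)}$ to $C^0(\partial\Omega)$ if $s>\alpha+j+n/2$. For any classical $Q$ of order $2\alpha$ with even symbol,
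\begin{equation}\label{map}
r^+Q:H^{\alpha(s)}(\overline\Omega)\to H^{s-2\alpha}(\Omega)
\end{equation}
is bounded, and $r^+Q$ maps $\E_{\alpha-1}(\overline\Omega)$ to $C^\infty(\overline\Omega)$. For $Q=A^\alpha$ the map \eqref{map} is Fredholm of index zero. It is injective, because $\langle A^\alpha v,v\rangle=0$ implies $Av=0$ on $M$, while $v$ vanishes on an open set. Its inverse $G:C^\infty(\overline\Omega)\to\E_\alpha(\overline\Omega)$ is symmetric. Green's formula \cite[Theorem 4.4]{grubb18} shows that the solution of \eqref{bvp} satisfies
\begin{equation}\label{green}
\int_\Omega u\,\phi=c'_\alpha\int_{\partial\Omega}f\,\gamma_0(d^{-\alpha}G\phi),\qquad\phi\in C^\infty(\overline\Omega),
\end{equation}
with a constant $c'_\alpha\neq0$ depending only on $\alpha$.

We shall compare operators that agree locally. A \emph{system} on an open set $O$ is a finite family $(A_i,u_i)$, where $A_i$ is admissible on a manifold $M_i\supset O$, all $A_i$ equal the same operator $A$ on $O$, and $u_i$ is a compactly supported distribution on $M_i$. To a system we attach the distributions
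\[
u=\sum_iu_i|_O,\qquad N=\sum_i(A_i^\alpha u_i)|_O,\qquad w(s)=\sum_i(\Cs_i(s)u_i)|_O .
\]
Then $(\partial_s^2+A)w=0$, $w$ is even in $s$, and $w(0)=u$. For some $q$ and each $O'\Subset O$, the family $w(s)$ is bounded in $H^{-2q}(O')$, since $\Cs_i(s)$ is a contraction commuting with $A_i$.

A point $p\in\partial\Omega$ is \emph{exceptional of order $k$}, where $k\geq1$ is an integer, if there is a system on a neighborhood $O$ of $p$ with
\[
N=0\text{ on }O\cap\Omega,\qquad u=e^+d^{\alpha+k}h,\qquad h\in C^\infty(O\cap\overline\Omega),\quad h(p)\neq0 .
\]
This notion depends only on $\alpha$ and the germs of $g$, $V$ and $\Omega$ at $p$. The proof has five steps.\\

\noindent\textbf{Step 1: Comparison of operators (Subsection \ref{s1}).} If $u=0$, then $N$ is as regular as the coefficients of $A$. If $u=N=0$, then $w=0$.\\

\noindent\textbf{Step 2: Unique continuation (Subsection \ref{s2}).} Suppose that $N=0$ in $\Omega$, that $u=0$ outside $\Omega$, and that the Dirichlet and Neumann traces of $u$ vanish on $\Gamma$. Then either $\Gamma$ contains an exceptional point or $w=0$.\\

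\noindent\textbf{Step 3: Moving the boundary (Subsection \ref{s3}).} We transfer the problem near an exceptional point to a torus and differentiate the traces of the solution with respect to the boundary. One of these derivatives is multiplication by a nonvanishing function.\\

\noindent\textbf{Step 4: Exceptional points (Subsection \ref{s4}).} Newton's method shows that, for analytic coefficients, the boundary is analytic near every exceptional point. A single Newton step shows that, for smooth coefficients, a generic boundary has no exceptional points.\\

\noindent\textbf{Step 5: Recovery of the manifold (Section \ref{s5}).} Two applications of Step 2 recover the kernel of $G$ on an open set. From it we obtain the local wave propagator, which determines $(M,g,V)$.

\begin{remark}\label{ball}
Analytic boundaries can have exceptional points. Take the unit ball in $\R^n$ and $V=0$. For radial $\phi\in C_c^\infty(\Omega)$ the trace $\gamma_0(d^{-\alpha}G\phi)$ is constant, so it vanishes for some $\phi\neq0$. By Lemma \ref{interior}, $G\phi$ does not vanish identically near the sphere. Thus the conclusion of Proposition \ref{uc} fails for the ball.
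\end{remark}

\section{Unique continuation from the boundary}

\subsection{Step 1: Comparison of operators}\label{s1}
Part (b) of the next lemma is the moment argument of \cite{gu,fgku}, written for the wave equation.

\begin{lem}\label{compare}
Consider a system on $O$ with $u=0$.
\begin{enumerate}
\item[(a)] $N$ is smooth, and for each $O'\Subset O$ there is a $C$ such that
\begin{equation}\label{anvec}
\|A^jN\|_{L^2(O')}\leq C^{j+1}(2j)!,\qquad j\geq0 .
\end{equation}
If $A$ has analytic coefficients on $O$, then $N$ is analytic.
\item[(b)] If also $N=0$, then $w(s)=0$ for all $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O'\Subset O''\Subset O$. By finite propagation speed there is a $\delta>0$ such that, for $\psi\in C_c^\infty(O'')$ and $|s|<\delta$, the function $\Cs_i(s)\psi$ is supported in $O$ and independent of $i$. Hence $w(s)=0$ on $O''$ for $|s|<\delta$. Using \eqref{cosine} and $Aw=-\partial_s^2w$, we integrate by parts and get
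\begin{equation}\label{moments}
A^jN=-c_\alpha\int_\delta^\infty w(s)\,(-\partial_s^2)^js^{-1-2\alpha}\,\rd s\quad\text{on }O''.
\end{equation}
There are no terms at infinity, since all $s$-derivatives of $\langle w(s),\psi\rangle$ are bounded. Therefore $\|A^jN\|_{H^{-2q}(O'')}\leq C^{j+1}(2j)!$. The interior elliptic estimate for $A^q$ gives \eqref{anvec} and smoothness. For analytic coefficients, \eqref{anvec} implies analyticity by the Kotake--Narasimhan theorem \cite{kn}.

If $N=0$, then \eqref{moments} says that the finite measure $\langle w(s),\psi\rangle s^{-1-2\alpha}\rd s$ on $[\delta,\infty)$ annihilates all polynomials in $s^{-2}$. It vanishes by the Weierstrass theorem.
\end{proof}

\subsection{Step 2: Unique continuation}\label{s2}
We use the extension of \cite{cs,st}. Put $a=1-2\alpha$ and $\Theta(t)=c\,t^\alpha K_\alpha(t)$, where $K_\alpha$ is the modified Bessel function and $\Theta(0)=1$. For a system on $O$ and $y>0$ let
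\begin{equation}\label{ext}
U(\cdot,y)=\sum_i\bigl(\Theta(y\sqrt{A_i})u_i\bigr)|_O=c''_\alpha\int_0^\infty\frac{y^{2\alpha}\,w(s)}{(s^2+y^2)^{\alpha+1/2}}\,\rd s .
\end{equation}
The functions $\Theta(t)$ and $t^a\Theta'(t)$ are bounded and continuous on $[0,\infty)$. With a constant $\kappa>0$, and limits taken in distributions,
\begin{equation}\label{exteq}
\partial_y(y^a\partial_yU)=y^aAU,\qquad U|_{y=0}=u,\qquad y^a\partial_yU|_{y=0}=-\kappa N .
\end{equation}

\begin{lem}\label{interior}
Let $O$ be connected. If $U$ vanishes on a nonempty open subset of $O\times(0,\infty)$, or if $u=N=0$ on a nonempty open subset of $O$, then $w=0$ on $\R\times O$.
\end{lem}

\begin{proof}
By Lemma \ref{compare}(b) and \eqref{ext}, the second hypothesis implies the first. The equation \eqref{exteq} is elliptic with smooth coefficients for $y>0$, so $U=0$ by Aronszajn's theorem \cite{aro}. Hence $u=N=0$ on $O$, and Lemma \ref{compare}(b) applies.
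\end{proof}

The next proof uses Almgren's frequency function as in \cite{gl}. For the Euclidean fractional Laplacian, a related result at boundary points is in \cite{dfv}.

\begin{lem}\label{flat}
Let $O$ be connected and $p\in O\cap\partial\Omega$. If a system on $O$ satisfies $u\in C^\infty(O)$, $u=0$ on $O\setminus\Omega$ and $N=0$ on $O\cap\Omega$, then $w=0$.
\end{lem}

\begin{proof}
We first show that $U$ and $y^a\partial_yU$ are continuous in $y\in[0,1]$ with values in $C^\infty$ near $p$. Choose $\chi\in C_c^\infty(O)$ equal to $1$ near $p$, and split the system into $(A_1,\chi u)$ and a system whose sum vanishes near $p$. For the first, the claim follows from the spectral theorem. For the second, the integral in \eqref{ext} runs over $s\geq\delta$ only. As in \eqref{moments}, we may then apply any power of $A$ by differentiating the kernel in $s$, and the claim follows from elliptic regularity.

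In particular $N$ is smooth near $p$. Both $u$ and $N$ vanish on one side of $\partial\Omega$, so both are flat at $p$. Integrating \eqref{exteq} repeatedly in $y$ gives, for every $J$,
\[
U=\sum_{j<J}\bigl(c_jy^{2j}A^ju+\tilde c_jy^{2j+2\alpha}A^jN\bigr)+O(y^{2J}).
\]
Hence $U=O(R^\infty)$, where $R^2=|x|^2+y^2$ in normal coordinates $x$ at $p$.

Let $B_R$ be the half-ball of radius $R$ and $\partial^+B_R$ its curved boundary. All integrals and divergences below carry the weight $y^a$, so that $\operatorname{div}\nabla U=VU$. Put $\nu=n+1+a$ and
\[
H=R^{1-\nu}\!\int_{\partial^+B_R}\!U^2,\qquad I=R^{2-\nu}\!\int_{B_R}\!|\nabla U|^2,\qquad D=R^{2-\nu}\!\int_{\partial^+B_R}\!U\partial_RU .
\]
The field $Z=R\partial_R$ satisfies $\nabla Z=\mathrm{Id}+O(R^2)$ and $\operatorname{div}Z=\nu+O(R^2)$. We apply the divergence theorem to
\[
U^2Z,\qquad U\nabla U,\qquad |\nabla U|^2Z-2(ZU)\nabla U .
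\]
None of these has a flux through $y=0$, because $uN=0$, $N\nabla_xu=0$ and $y^{1+a}|\nabla U|^2\to0$.

For small $R$, the first field gives $\int_{B_R}U^2\leq CR^\nu(H+I)$. The second gives
\[
D=I+R^{2-\nu}\int_{B_R}VU^2=I+O(R^2)(H+I),
\]
so $H+D$ is comparable to $H+I$. The third gives
\[
R\int_{\partial^+B_R}\bigl(|\nabla U|^2-2(\partial_RU)^2\bigr)=\bigl(\nu-2+O(R^2)\bigr)\int_{B_R}|\nabla U|^2-2\int_{B_R}VU\,ZU .
\]
Consequently
\[
D'=2R^{2-\nu}\int_{\partial^+B_R}(\partial_RU)^2+O(R)(H+D),\qquad H'=\frac{2D}{R}+O(R)H .
\]
Suppose that $H>0$ for all small $R$. The Cauchy--Schwarz inequality yields $(D/H)'\geq-CR(1+D/H)$, so $D/H$ is bounded as $R\to0$. Then $(\log H)'\leq C/R$ and $H\geq cR^C$, contradicting $U=O(R^\infty)$. Thus $H(R)=0$ for some small $R$. Then $D(R)=I(R)=0$, so $U=0$ in $B_R$, and Lemma \ref{interior} finishes the proof.
\end{proof}

\begin{prop}\label{uc}
Let $O$ be connected, and let $\Gamma=O\cap\partial\Omega\neq\emptyset$ contain no exceptional point. If a system on $O$ satisfies $N=0$ on $O\cap\Omega$ and $u=e^+d^{\alpha+1}h$ with $h\in C^\infty(O\cap\overline\Omega)$, then $w=0$.
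\end{prop}

\begin{proof}
Suppose that some normal derivative of $h$ does not vanish identically on $\Gamma$, and take one of lowest order $k-1\geq0$. A point where it is nonzero is exceptional of order $k$. So $h$ is flat on $\Gamma$, $u$ is smooth, and Lemma \ref{flat} applies.
\end{proof}

\subsection{Step 3: Moving the boundary}\label{s3}
Identify a small coordinate neighborhood $O$ with an open subset of $\T^n$, and extend $g$ to $\T^n$. Replace $V$ by $\chi V+1-\chi$, where $\chi$ is a cutoff. If the support of $\chi$ is small, the resulting operator $\tilde A$ on $\T^n$ is strictly positive. After shrinking $O$ we have $\tilde A=A$ on $O$. For $\varphi\in C^\infty(\T^{n-1})$ let
\[
S=\T^{n-1}\times(0,\tfrac12),\qquad\Sigma_\varphi(x)=(x',x_n+\varphi(x')),\qquad\Omega_\varphi=\Sigma_\varphi(S).
\]

\begin{lem}\label{torus}
Let $p=(p',\varphi(p'))\in O$ be exceptional of order $k$, and suppose that $\Omega=\Omega_\varphi$ near $p$. Then there are $\tilde u\in\E_{\alpha+k}(\overline\Omega_\varphi)$ and $F\in C^\infty(\T^n)$ such that $\tilde A^\alpha\tilde u=F$ in $\Omega_\varphi$, the quotient $\tilde u/d^{\alpha+k}$ is nonzero at $p$, and $F$ satisfies \eqref{anvec} near $p$.
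\end{lem}

\begin{proof}
Let $\tilde u$ be $u$ times a cutoff which equals $1$ near $p$ and has small support. Adding $(\tilde A,-\tilde u)$ to the system gives a system whose sum vanishes near $p$. By Lemma \ref{compare}, $\tilde A^\alpha\tilde u-N$ satisfies \eqref{anvec} near $p$. On $\Omega_\varphi$ it agrees there with $r^+\tilde A^\alpha\tilde u\in C^\infty(\overline\Omega_\varphi)$. Let $F$ be a common smooth extension of these two functions.
\end{proof}

Let $\mathcal D$ be the Fr\'echet space of differential operators of order at most two on $\T^n$ with smooth complex coefficients. For a diffeomorphism $\Phi$ we write $\Phi^*L$ for the pullback of $L\in\mathcal D$. Fix $k$ and put $s=k+n+1$.

\begin{lem}\label{holo}
Let $L_0=\Sigma_\varphi^*\tilde A$. There is a neighborhood of $L_0$ in $\mathcal D$ on which the equation $r^+L^\alpha v=F|_S$, $F\in C^\infty(\T^n)$, has a unique solution $v\in H^{\alpha(s)}(\overline S)$, depending holomorphically on $(L,F)$. In particular, the coefficients
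\[
b_j(L,F)=\tfrac1{j!}\partial_n^j(x_n^{-\alpha}v)|_{x_n=0}\in C^0(\T^{n-1}),\qquad j\leq k,
\]
are holomorphic. For some $m$ they satisfy $\|b_j(L,F)\|_0\leq C\|F\|_m$ whenever $\|L-L_0\|_m$ is small.
\end{lem}

\begin{proof}
For $L$ near $L_0$, the numerical range lies in a fixed sector $\{|\arg\lambda|\leq\pi/4,\ \operatorname{Re}\lambda\geq c\}$. Seeley's construction \cite{seeley} defines $L^\alpha$ in the Fr\'echet space $\Psi_{\rm ev}$ of classical operators of order $2\alpha$ with even symbol. Each symbol and remainder estimate in that construction involves only finitely many derivatives of the coefficients. So each seminorm of $L^\alpha$ is bounded on some neighborhood of $L_0$.

By \eqref{map} and the closed graph theorem, $Q\mapsto r^+Q$ is continuous from $\Psi_{\rm ev}$ to the Banach space of operators $H^{\alpha(s)}(\overline S)\to H^{s-2\alpha}(S)$. Hence $L\mapsto r^+L^\alpha$ is bounded near $L_0$ in that space. It is weakly holomorphic by the resolvent integral for $L^\alpha$, and therefore holomorphic. It is invertible at $L_0$, and hence nearby.
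\end{proof}

By Cauchy's inequalities, the derivatives of $b_j$ in $L$ satisfy corresponding bounds on a smaller $C^m$-ball. We next prove a variational formula of Hadamard type.

\begin{lem}\label{hadamard}
In Lemma \ref{holo}, suppose that the solution $v$ for $(L,F)$ lies in $\E_{\alpha+k}(\overline S)$, $k\geq1$. Let $\Psi_\epsilon$ be a smooth family of diffeomorphisms with $\Psi_0=\mathrm{id}$ and $\partial_\epsilon\Psi_\epsilon|_{\epsilon=0}=X$. Then
\[
\partial_\epsilon\,b_{k-1}(\Psi_\epsilon^*L,\Psi_\epsilon^*F)|_{\epsilon=0}=(\alpha+k)\,X^n|_{x_n=0}\;b_k(L,F).
\]
\end{lem}

\begin{proof}
Let $\dot v\in H^{\alpha(s)}(\overline S)$ be the derivative of the solution. Since $(\Psi_\epsilon^*L)^\alpha=\Psi_\epsilon^*(L^\alpha)$, differentiating the equation gives $L^\alpha\dot v+[X,L^\alpha]v=XF$ in $S$. As $X$ is local and $L^\alpha v=F$ in $S$, this reads $r^+L^\alpha(\dot v-Xv)=0$. Now $Xv\in\E_{\alpha+k-1}\subset\E_\alpha$, so $\dot v=Xv$ by uniqueness. Compare the coefficients of $x_n^{\alpha+k-1}$.
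\end{proof}

\subsection{Step 4: Exceptional points}\label{s4}
This is the central step.

\begin{prop}\label{analytic}
If $g$ and $V$ are analytic near an exceptional point $p$, then $\partial\Omega$ is analytic near $p$.
\end{prop}

\begin{proof}
Choose analytic coordinates with $p=0$ and $\Omega=\Omega_\varphi$ near $0$. Take $\tilde u$ and $F$ from Lemma \ref{torus}. Then $F$ is analytic near $0$, by \cite{kn}.

\emph{The Newton map.} Choose cutoffs $\chi_0,\chi_1,\chi_2$ supported close to $0$, with $\chi_0=1$ near $0$ and $\chi_{j+1}=1$ on $\supp\chi_j$. For small $\tau\in\R^{n-1}$ and $z\in C^\infty(\T^{n-1})$ put
\[
\Phi_{\tau,z}(x)=\Sigma_\varphi(x)+\bigl(\tau\chi_0(x),\,z(x')\chi_1(x)\bigr).
\]
This map differs from $\Sigma_\varphi$ only at points whose images lie where $\tilde A$ and $F$ are analytic. By the chain rule, $\Phi_{\tau,z}^*\tilde A$ and $\Phi_{\tau,z}^*F$ therefore extend holomorphically to small complex $(\tau,z)$. So do
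\[
b_j(\tau,z):=b_j(\Phi_{\tau,z}^*\tilde A,\Phi_{\tau,z}^*F),\qquad J(\tau,z):=\bigl((D\Phi_{\tau,z})^{-1}\bigr)_{nn}\big|_{x_n=0}.
\]
From now on the cutoffs are restricted to $x_n=0$. We have $J(0,0)=1$, and $b_k(0,0)\neq0$ on $\supp\chi_2$ if that support is small. Hence there are $m\geq1$ and $r>0$ such that
\[
T(\tau,z)=\chi_1z-\chi_2\,\frac{b_{k-1}(\tau,z)}{(\alpha+k)J(\tau,z)\,b_k(\tau,z)}
\]
is holomorphic and bounded, with values in $C^0$, on $\{|\tau|<r,\ \|z\|_m<3r\}$.

For small real $\tau$ define
\[
z(\tau)(x')=\varphi(x'+\tau\chi_0(x'))-\varphi(x').
\]
Then $\Phi_{\tau,z(\tau)}$ maps $S$ onto $\Omega_\varphi$, so the corresponding solution is $\tilde u\circ\Phi_{\tau,z(\tau)}\in\E_{\alpha+k}(\overline S)$. Thus $b_{k-1}(\tau,z(\tau))=0$ and $T(\tau,z(\tau))=z(\tau)$. Varying $z$ in a real direction $\zeta$ corresponds in Lemma \ref{hadamard} to $X=\zeta\chi_1(D\Phi_{\tau,z})^{-1}e_n$. Therefore
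\[
\partial_zb_{k-1}\,\zeta=(\alpha+k)Jb_k\chi_1\zeta,\qquad\partial_zT=0\qquad\text{at }(\tau,z(\tau)).
\]
By complex linearity this holds for complex $\zeta$ too. The Schwarz lemma now gives
\begin{equation}\label{quad}
\|T(\tau,z)-z(\tau)\|_0\leq C\|z-z(\tau)\|_m^2
\end{equation}
for real $\tau$ with $|\tau|<r$ and $\|z(\tau)\|_m\leq r$, and complex $z$ with $\|z-z(\tau)\|_m\leq r$.

\emph{The iteration.} Let $\Pi_\theta$ be a smooth Fourier cutoff to frequencies $\lesssim\theta$, so that $\|\Pi_\theta v\|_m\leq C\theta^m\|v\|_0$ for $\theta\geq1$. Put
\[
E(\theta)=\sup\{\|(1-\Pi_\theta)z(\tau)\|_m:\ \tau\text{ real},\ |\tau|<r\}.
\]
Let $0<\epsilon<\min(r,\frac12)$ and $\epsilon_j=\epsilon^{(3/2)^j}$. Choose $\delta_0\leq r$ so that $\|z(\tau)\|_m\leq\epsilon$ for real $|\tau|<\delta_0$. For a large constant $C_0$ independent of $\epsilon$, suppose that $\theta_j\geq1$ and $\omega_j\in(0,\frac14]$ satisfy
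\begin{equation}\label{cond}
C_0\theta_j^m\epsilon_j^2+E(\theta_j)\leq\epsilon_{j+1},\qquad\sum_j\eta_j\leq r,\quad\text{where }\eta_j:=C_0\theta_j^m\epsilon_j^{\omega_j}.
\end{equation}
Set $\delta_{j+1}=(1-2\omega_j)\delta_j$. For a real unit vector $e$ and complex $t$ define
\[
z_0=0,\qquad z_{j+1}(t)=\Pi_{\theta_j}T(te,z_j(t)).
\]
We claim that $z_j$ is holomorphic on $|t|<\delta_j$, that $\|z_j\|_m\leq\sum_{i<j}\eta_i$ there, and that $\|z_j(t)-z(te)\|_m\leq\epsilon_j$ for real $t$ in this disc.

Assume this for $j$. Then $z_{j+1}$ is holomorphic on the same disc, and its estimate for real $t$ follows from \eqref{quad} and \eqref{cond}. The norm $\|z_{j+1}-z_j\|_m$ is at most $C\theta_j^m$ on the disc and at most $2\epsilon_j$ on its real diameter. The harmonic measure of the diameter in either half-disc is at least
\[
1-\tfrac4\pi\arctan(|t|/\delta_j)\geq\tfrac12(1-|t|/\delta_j).
\]
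The two-constants theorem therefore gives $\|z_{j+1}-z_j\|_m\leq\eta_j$ for $|t|<\delta_{j+1}$. This proves the claim.

In both applications below, $\delta_j\geq2^{-j}\delta_0$. On $[-\delta_j/2,\delta_j/2]$, the function $z_j(t)-z(te)$ is $O(\epsilon_j)$ and its $t$-derivative of order $l+1$ is $O(\delta_j^{-l-1})$. By interpolation, its derivative of order $l$ at $0$ is $O(\delta_j^{-l}\epsilon_j^{1/(l+1)})$, which tends to $0$. Cauchy's inequalities thus yield, on the set where $\chi_0=1$ and uniformly in $e$,
\begin{equation}\label{deriv}
|\partial_e^l\varphi|\leq l!\sum_j\delta_{j+1}^{-l}\eta_j,\qquad l\geq1 .
\end{equation}
By polarization, the same bound holds for mixed derivatives up to a factor $C^l$.

\emph{First run: Gevrey regularity.} Since $\varphi$ is smooth, $E(\theta)\leq C\theta^{-16m}$. Take $\theta_j=\epsilon_j^{-1/(8m)}$ and $\omega_j=\frac14$. Then $\eta_j=C_0\epsilon_j^{1/8}$, and \eqref{cond} holds for small $\epsilon$. With $q_j=(3/2)^j$ we have $\delta_j=2^{-j}\delta_0\geq q_j^{-2}\delta_0$ and $\eta_j=C_0e^{-cq_j}$. Since $q^{2l}e^{-cq/2}\leq(2/c)^{2l}(2l)!$, the right side of \eqref{deriv} is at most $C^{l+1}l!^3$. So $\varphi$ is of Gevrey class $3$ near $0$.

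\emph{Second run: analyticity.} Repeat the construction with a new $\chi_0$ of Gevrey class $3$, supported where $\varphi$ is of that class. For small $r$, the functions $z(\tau)$ are then bounded in Gevrey class $3$, so $E(\theta)\leq C\exp(-\theta^{1/4})$. Take
\[
\theta_j=(2\log(1/\epsilon_j))^4,\qquad\omega_j=\tfrac14(\tfrac34)^j .
\]
Then $E(\theta_j)\leq C\epsilon_j^2$ and $\epsilon_j^{\omega_j}=\epsilon^{(9/8)^j/4}$, so \eqref{cond} again holds for small $\epsilon$. This time $\sum\omega_j<\infty$, so $\delta_j$ decreases to some $\delta_\infty>0$. By \eqref{deriv}, $|\partial_e^l\varphi|\leq r\,l!\,\delta_\infty^{-l}$ near $0$. Hence $\varphi$ is analytic there.
\end{proof}

For smooth coefficients we obtain the following substitute.

\begin{prop}\label{generic}
Let $g,V$ be smooth and let $O\subset\T^n$ be a coordinate neighborhood as in Subsection \ref{s3}. There is a residual set of $\varphi\in C^\infty(\T^{n-1})$ for which no point of the graph $\{x_n=\varphi(x')\}\cap O$ is exceptional for $\Omega_\varphi$.
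\end{prop}

\begin{proof}
Fix $k\geq1$ and put $\beta_j(\varphi,F)=b_j(\Sigma_\varphi^*\tilde A,\Sigma_\varphi^*F)$. By Lemma \ref{holo}, $C^\infty(\T^{n-1})$ is covered by countably many convex open sets $\mathcal V$ with the following property. For some $m$ and all $j\leq k$, the maps $\varphi\mapsto\beta_j(\varphi,F)\in C^0$ and their first two derivatives are bounded on $\mathcal V$ by $C\|F\|_m$, with increments measured in $C^m$.

Fix $\mathcal V$, open balls $Q\subset\T^{n-1}$ and $B\subset O$ with rational centers and radii, and an integer $K$. Let $\mathcal Z$ be the set of $\varphi\in\mathcal V$ whose graph over $\overline Q$ lies in $B$, and for which there is an $F$ with
\[
\|F\|_m\leq K,\qquad\|A^jF\|_{L^2(B)}\leq K^{j+1}(2j)!\ \ (j\geq0),\qquad|\beta_k(\varphi,F)|\geq1/K\text{ on }Q,
\]
whose solution lies in $\E_{\alpha+k}$. By Lemma \ref{torus}, it suffices to show that each of these countably many sets $\mathcal Z$ is nowhere dense.

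Suppose instead that $\mathcal Z$ is dense in a neighborhood of some $\psi\in\mathcal Z$. Let $\varphi\in\mathcal Z$ be close to $\psi$ in $C^m$, with associated $F$. Taylor's formula at $\varphi$ and Lemma \ref{hadamard} give
\[
\beta_{k-1}(\psi,F)=(\alpha+k)\beta_k(\varphi,F)(\psi-\varphi)+O(\|\varphi-\psi\|_m^2).
\]
Also $\beta_k(\varphi,F)=\beta_k(\psi,F)+O(\|\varphi-\psi\|_m)$. Hence, on $Q$,
\begin{equation}\label{onestep}
\psi-\varphi=\frac{\beta_{k-1}(\psi,F)}{(\alpha+k)\beta_k(\psi,F)}+O(\|\varphi-\psi\|_m^2).
\end{equation}

All $x_1$-derivatives of $\beta_j(\psi,F)$ are bounded on $Q$, uniformly in these $F$. To see this, let $\Psi_t$ be the flow of $\chi\partial_1$, where $\chi\in C_c^\infty(\Sigma_\psi^{-1}B)$ equals $1$ near $\overline Q\times\{0\}$. It preserves $x_n$, so
\[
\beta_j(\psi,F)\circ\Psi_t=b_j(\Psi_t^*\Sigma_\psi^*\tilde A,\Psi_t^*\Sigma_\psi^*F).
\]
Differentiate in $t$ and use Lemma \ref{holo}. The $t$-derivatives involve $F$ only on $B$, where $F$ is bounded in $C^\infty$ by elliptic regularity.

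Fix $0\leq\eta\in C_c^\infty(Q)$, $\eta\neq0$. Integrating \eqref{onestep} by parts, we find for all positive integers $l$ and $\ell$ that
\[
\Bigl|\int(\varphi-\psi)\,\eta\cos(2\pi\ell x_1)\,\rd x'\Bigr|\leq C_l\ell^{-l}+C\|\varphi-\psi\|_m^2 .
\]
By density this holds for every $\varphi$ in a neighborhood of $\psi$. That neighborhood contains a $C^{m'}$-ball for some $m'$. Take $\varphi=\psi+\ell^{-l_0}\cos(2\pi\ell x_1)$ with $l_0>\max(2m,m')$, and $l=l_0+1$. As $\ell\to\infty$, the left side is at least $c\ell^{-l_0}$ and the right side is $o(\ell^{-l_0})$. This is a contradiction.
\end{proof}

\section{From the boundary patch to the manifold}\label{s5}

It remains to carry out Step 5. We write $O_+=O\cap\Omega_1=O\cap\Omega_2$ and use the notation of Theorem \ref{geom}.

\subsection{The wave propagator on an open set}

\begin{prop}\label{wave}
If $\Gamma$ contains no exceptional point and $\Lambda^\Gamma_{\alpha,V_1}=\Lambda^\Gamma_{\alpha,V_2}$, then
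\[
\Cs_1(t)\psi=\Cs_2(t)\psi\ \text{ on }O_+,\qquad\psi\in C_c^\infty(O_+),\ t\in\R .
\]
\end{prop}

\begin{proof}
Let $f\in C_c^\infty(\Gamma)$ and let $u_1,u_2$ be the two solutions of \eqref{bvp}. Their Dirichlet and Neumann traces agree on $\Gamma$. So the system $(A_1,u_1),(A_2,-u_2)$ satisfies the hypotheses of Proposition \ref{uc}, and $u_1=u_2$ on $O$.

Now let $\phi\in C_c^\infty(O_+)$. Since $f$ was arbitrary, \eqref{green} shows that $d^{-\alpha}G_1\phi$ and $d^{-\alpha}G_2\phi$ agree on $\Gamma$. Also $A_i^\alpha G_i\phi=\phi$ on $O_+$ for both $i$. A second application of Proposition \ref{uc} gives
\begin{equation}\label{greens}
\Cs_1(t)G_1\phi=\Cs_2(t)G_2\phi\quad\text{on }O,\qquad t\in\R .
\end{equation}

We remove $G_i$ from this identity by a wave equation version of the transposition argument in \cite{fku}. Let $\psi\in C_c^\infty(O_+)$ and $v_i(t)=G_ir^+\Cs_i(t)\psi$. Pairing \eqref{greens} with $\psi$ and using the symmetry of $G_i$ and $\Cs_i(t)$, we find
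\[
v_1(t)=v_2(t),\qquad A_i^\alpha v_i(t)=\Cs_i(t)\psi\qquad\text{on }O_+ .
\]
The compactly supported distributions $\hat v_i=(\partial_t^2+A_i)v_i$ therefore agree on $O_+$. There they satisfy
\[
A_i^\alpha\hat v_i=(\partial_t^2+A_i)\Cs_i(t)\psi=0 .
\]
By Lemma \ref{compare}(b), $\Cs_1(s)\hat v_1=\Cs_2(s)\hat v_2$ on $O_+$. It follows that
\[
W(s,t)=\bigl(\Cs_1(s)v_1(t)-\Cs_2(s)v_2(t)\bigr)|_{O_+}
\]
solves $(\partial_t^2+A)W=0$. It also solves $(\partial_s^2+A)W=0$, so $\partial_s^2W=\partial_t^2W$. Since $W=\partial_sW=0$ at $s=0$ for all $t\in\R$, we conclude that $W=0$. Formula \eqref{cosine} now gives $A_1^\alpha v_1(t)=A_2^\alpha v_2(t)$ on $O_+$, which is the assertion.
\end{proof}

\subsection{Proof of the main results}
We use two known theorems.

The first is due to Saksala and Shedlock \cite[Theorem 1.1]{sash}. Let $(M_i,g_i)$ be complete and connected, with smooth real potentials $V_i$ and a common nonempty open set $O_+$. Suppose that, for every source in $C_c^\infty((0,\infty)\times O_+)$, the solutions of the inhomogeneous wave equations for $\partial_t^2+A_i$ with zero initial data agree on $(0,\infty)\times O_+$. Then there is an isometry $\Psi:M_1\to M_2$ with $\Psi|_{O_+}=\mathrm{id}$ and $V_1=V_2\circ\Psi$.

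The second is boundary determination \cite[Theorem 1]{gg}. For fixed $(M,g)$ and $\Omega$, the complete symbol of $\Lambda_{\alpha,V}$ on an open set $\Gamma\subset\partial\Omega$ determines $\alpha$ and all normal derivatives of $V$ on $\Gamma$.

\begin{proof}[Proof of Theorem \ref{geom}]
The patch $\Gamma$ contains no exceptional point, by Proposition \ref{analytic} in case (a) and by Proposition \ref{generic} in case (b). Proposition \ref{wave} and Duhamel's formula verify the hypothesis of the Saksala--Shedlock theorem, which provides $\Psi$. Two local isometries of the connected set $O$ that agree on $O_+$ coincide, so $\Psi|_O=\mathrm{id}$.

Identify the manifolds by $\Psi$, so that $A_1=A_2=A$, and take $0\neq\phi\in C_c^\infty(O_+)$. By \eqref{greens}, $v=G_1\phi-G_2\phi$ satisfies $v=A^\alpha v=0$ on $O_+$. Lemma \ref{interior}, applied on $M$, gives $v=0$. The same lemma shows that $G_i\phi$ cannot vanish on a nonempty open subset of $\Omega_i\setminus\supp\phi$. Hence $\overline\Omega_i=\supp G_i\phi\cup\supp\phi$ does not depend on $i$, and $\Omega_1=\Omega_2$.
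\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operator $\Lambda^\Gamma_{\alpha,V}$ determines the complete symbol on $\Gamma$. By boundary determination, $\alpha_1=\alpha_2$ and $V_1-V_2$ is flat on $\Gamma$. By analyticity, $V_1=V_2$ on a connected neighborhood $O$ of a point of $\Gamma$. We may choose $O$ so that $O\cap\partial\Omega\subset\Gamma$ and $g$ and $V_1$ are analytic on $O$. Theorem \ref{geom}(a) gives an isometry $\Psi$ of $M$ with $V_1=V_2\circ\Psi$ and $\Psi|_O=\mathrm{id}$. Such an isometry is the identity.
\end{proof}

\end{document}
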